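\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Smooth affine $G$-varieties with given $U$-invariants]
{Uniqueness of smooth affine $G$-varieties\\ with given $U$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\U}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathbb A}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\pair}[2]{\langle#1,#2^{\vee}\rangle}
\let\phi\varphi

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
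\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero and $U$
a maximal unipotent subgroup. We prove that a smooth affine
$G$-variety $X$ without non-constant invariant functions is determined
up to isomorphism by the graded algebra $k[X]^U$. This extends the
Knop conjecture from spherical varieties to arbitrary complexity and
settles a conjecture of Losev; the hypothesis on invariants cannot be
dropped. In particular, a reductive subgroup $H\subseteq G$ is
determined up to conjugacy by $k[G/H]^U$. The proof glues
$G$-varieties from the charts of the local structure theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A standard way to study an affine variety $X$ with an action of a
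connected reductive group $G$ is to pass to the algebra $k[X]^U$ of
invariants of a maximal unipotent subgroup, graded by the weights of a
maximal torus. Two simpler $G$-varieties are built from this algebra
alone: the horospherical contraction of $X$ \cite{Po} and the variety
of generic horospheres. E.~B.~Vinberg \cite{Vi} showed that the
cotangent bundle of the latter is a rational Galois covering of
$T^{*}X$; see D.~A.~Timashev \cite{Ti1} and V.~S.~Zhgoon \cite{Zh} for
varieties which are not quasiaffine. One would like to know how much
of $X$ is lost in these constructions.

F.~Knop conjectured that nothing is lost if $X$ is smooth and
spherical. This was proved by I.~Losev \cite{Lo1}, and it is the local
ingredient in the classification of multiplicity free Hamiltonian
manifolds \cite{Kn3}. Losev then conjectured that \emph{every} smooth
affine $G$-variety is determined by $k[X]^U$
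\cite[Conjecture~2]{Lo2}. In this direction, V.~Alexeev and M.~Brion
\cite{AB} had shown that only finitely many smooth $X$ with
$k[X]^G=k$ share the same algebra of $U$-invariants.

We prove Losev's conjecture for all $X$ with $k[X]^G=k$
(Theorem~\ref{main}). Without this hypothesis it fails for a simple
reason (Example~\ref{sl2}), but it remains true for the general fibres
of the quotient map. The theorem covers all affine homogeneous spaces.
So the spaces of $H$-fixed vectors in the simple $G$-modules, together
with their Cartan product, determine a reductive subgroup $H$ up to
conjugacy. The dimensions of these spaces do not suffice \cite{LP},
\cite{AYY}.

For a spherical variety $k[X]^U$ is a monoid algebra, and Losev's
proof recovers combinatorial invariants from the monoid. In higher
complexity the algebra may have many automorphisms, and the required
isomorphism has to be found among them. We obtain it indirectly, by
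joining the two varieties in a family over the affine line and using
the rigidity of smooth members. The family is built for larger and
larger Levi subgroups. The main tool is a gluing theorem: the charts
of the local structure theorem have unipotent automorphism groups, and
the obstructions to patching them vanish as soon as $k[X]^U$ has
dimension at least four. From \cite{Lo1} we take the spherical case in
rank at most three and the idea of reducing to Levi subgroups. The
language of multiplication laws comes from \cite{AB}. We also rely on
Knop's theorem on invariant valuations \cite{Kn1} and on a theorem of
R.~Avdeev and S.~Cupit-Foutou \cite{AC}.

Section~\ref{laws} introduces multiplication laws and states the
results. In Section~\ref{contr} we dispose of the divisors contracted
by the quotient map modulo~$U$. The gluing theorem is proved in
Section~\ref{glue}. Section~\ref{interp} contains a regularity
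criterion and treats the low-dimensional cases. The family is
constructed in Section~\ref{end}.

\section*{Notation and conventions}

The base field $k$ is algebraically closed of characteristic zero.
Varieties are irreducible. Results proved over $k$ will also be used
over its algebraically closed extensions.

We fix a connected reductive group $G$ and a Borel subgroup $B=TU$.
The derived group is denoted by $G^{\s}$. Passing to a finite cover
when convenient, we assume that $G^{\s}$ is simply connected and that
$G$ is its direct product with a torus. Lie algebras are written in
Gothic letters, and $G*_HV$ is the homogeneous bundle over $G/H$ with
fibre~$V$.

The set of simple roots is $\Pi$, numbered as in Bourbaki. We write
$\omega_{\alpha}$ for the fundamental weights, $e_{\pm\alpha}$ for the
Chevalley generators, and $V_{\lambda}$ for the simple module of
highest weight~$\lambda$. The standard parabolic subgroup attached to
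$I\subseteq\Pi$ is $P_I$, with unipotent radical $Q_I$ and Levi
subgroup $L_I\supseteq T$. In indices, $\{\alpha\}$ is abbreviated
to~$\alpha$. A $B$-stable divisor is \emph{moved by $\alpha$} if it is
not $P_{\alpha}$-stable. Since $P_I/B$ is complete, every
$B$-equivariant morphism of affine $P_I$-varieties is
$P_I$-equivariant.

\section{Multiplication laws}\label{laws}

\subsection{}

Let $A=\bigoplus A_{\lambda}$ be a finitely generated normal domain
graded by dominant weights, $Y=\Spec A$, and $\Lambda$ the lattice
generated by the weights of~$A$. Put
$R=\bigoplus V_{\lambda}\otimes A_{\lambda}$ and identify $R^U$ with
$A$ by fixing highest vectors.

\begin{definition}
A \emph{law} on $A$ is a $G$-equivariant commutative associative
multiplication $m$ on $R$ extending the multiplication of~$A$.
\end{definition}

By \cite{Po}, $X=\Spec(R,m)$ is a normal affine $G$-variety. It comes
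with a morphism $\pi:X\to Y$, and $k(Y)=k(X)^U$. Every affine
$G$-variety with $k[X]^U\simeq A$ arises in this way. Two laws give
isomorphic $G$-varieties iff they differ by a graded automorphism
of~$A$. We call $m$ \emph{smooth} if $X$ is smooth. The variety of a
second law $m'$ is denoted by~$X'$.

Write $m=\sum_{\gamma\in\NN\Pi}m_{\gamma}$, where $m_{\gamma}$ maps
the isotypic components of types $\lambda,\mu$ to that of type
$\lambda+\mu-\gamma$. The $\gamma$ with $m_{\gamma}\ne0$ are the
\emph{tails} of~$m$. They generate the \emph{tail monoid} and the
(closed) \emph{tail cone}. The law $m_0$ is called \emph{trivial}; it
gives the horospherical contraction. Associativity is a homogeneous
condition in~$\gamma$. Hence every homomorphism $c$ from the tail
monoid to the multiplicative monoid of $A_0$ gives a new law, the
\emph{twist}
\begin{equation*}
c\cdot m=\sum c(\gamma)m_{\gamma}.
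\end{equation*}
In particular, $m^{\sigma}=\sum_{\gamma\in\sigma}m_{\gamma}$ is a law
for each face $\sigma$ of the tail cone. Twists with values in
$k^{\times}$ are induced by $T$ and do not change the isomorphism
class of~$X$. We say that $m,m'$ are \emph{proportional} if they differ
by such a twist and their tail monoid is free.

\begin{theorem}[\cite{Lo1}, \cite{AC}]\label{sph}
If $\dim A_{\lambda}\le1$ for all $\lambda$, i.e., in the spherical
case, any two smooth laws on $A$ are proportional.
\end{theorem}

Indeed, $X\simeq X'$ by \cite{Lo1}, all graded automorphisms of $A$
come from~$T$, and the tail monoid of an affine spherical variety is
free by \cite{AC}.

\subsection{}

Two things go wrong beyond the spherical case.

\begin{example}\label{sl2}
For $G=SL_2$, both $\mathfrak{sl}_2$ and $SL_2/T\times\Aa^1$ have
$A=k[y,q]$, with $y$ of weight $\alpha$ and $q$ of weight~$0$. Only
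the first has a fixed point. So the conjecture of \cite{Lo2} needs a
hypothesis on invariants.
\end{example}

\begin{example}\label{stiefel}
Let $G=SO_n$, $n\ge5$, and let $X$ be the variety of pairs of vectors
$v,w\in k^n$ with a given non-degenerate Gram matrix~$q$. In a weight
basis $A=k[v_1,w_1,v_1w_2-v_2w_1]$. Non-proportional matrices $q$ give
laws which are not twists of each other. They are related by the
action of $GL_2$ on~$A$.
\end{example}

Here is our main result.

\begin{theorem}\label{main}
Let $X,X'$ be smooth affine $G$-varieties with $k[X]^G=k$. If the
algebras $k[X]^U$ and $k[X']^U$ are $T$-equivariantly isomorphic, then
$X$ and $X'$ are $G$-equivariantly isomorphic.
\end{theorem}

\begin{corollary}
Two reductive subgroups $H,H'\subseteq G$, not necessarily connected,
are conjugate iff the graded algebras $\bigoplus V_{\lambda}^H$ and
$\bigoplus V_{\lambda}^{H'}$, with the Cartan product, are isomorphic.
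\end{corollary}

\begin{corollary}
Let $m,m'$ be smooth laws on $A$, with $A_0$ arbitrary. The fibres of
$X$ and $X'$ over a point of $\Spec A_0$ are isomorphic whenever both
are smooth, in particular over a general point.
\end{corollary}

The first corollary is the case $X=G/H$. For the second, note that the
two fibres are connected and have the same $U$-invariants.

\subsection{}\label{loc}

For $I\subseteq\Pi$ let $A^I$ be the sum of the $A_{\lambda}$ with
$\lambda\perp I$, and $Z_I=\Spec A^I$. This is a retract of $Y$, which
we regard both as a quotient and as a closed subvariety. Any factor in
$A$ of a nonzero element of $A^I$ lies in~$A^I$. For a homogeneous
$f\ne0$ let $I(f)$ be the set of simple roots orthogonal to its
weight. The sets $I(f)$ are called \emph{closed}. As
$I(fg)=I(f)\cap I(g)$, each $\alpha\in\Pi$ lies in a smallest closed
set $J(\alpha)$, and $Z_{J(\alpha)}=Z_{\alpha}$.

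Put $m^I=\sum_{\gamma\in\NN I}m_{\gamma}$. A law with tails in $\NN I$
is the same thing as a law for the group~$L_I$: one takes
$Q_I$-invariants in one direction and induces from the opposite
parabolic in the other. The $L_I$-variety of $m^I$ is
$X_I=\Spec R^{Q_I}$. The local structure theorem (\cite{BLV},
\cite[\S2]{Kn2}) provides a $P_I$-isomorphism over $Y_f$
\begin{equation}\label{LST}
X_f\simeq P_I*_{L_I}(X_I)_f=Q_I\times(X_I)_f,\qquad I=I(f).
\end{equation}

For a closed set $J$ let $\bar X_J$ and $\bar Y_J=\Spec\bar A_J$ be
the geometric generic fibres of $X_J$ and $Y$ over~$Z_J$. Then $m^J$
induces a law on $\bar A_J$ for the semisimple group $L_J^{\s}$, with
variety $\bar X_J$ and with the same tails. This variety has no
non-constant invariants, and it is smooth if $X$ is, by~(\ref{LST}).
For $J=J(\alpha)$ we write $\bar X_{\alpha},\bar Y_{\alpha}$.

By the slice theorem \cite{Lu}, a smooth affine $G$-variety without
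non-constant invariants has the form $G*_HV$. Here $G/H$ is the closed
orbit and $V$ is the slice module, so that $k[V]^H=k$ and the pair
$(H,V)$ is unique up to conjugacy. The following rigidity is well
known, cf.~\cite{AB}.

\begin{lemma}\label{rigid}
Let $A_0=k$, and let $m(t)$ be a law on $A[t]$, where $t$ has
weight~$0$. Then all smooth members of this family give isomorphic
$G$-varieties.
\end{lemma}

\begin{proof}
The function $t$ is the quotient map of the total space and is flat.
At the closed orbit of a smooth fibre $G*_HV$ the slice module is
$V\oplus k$. By the slice theorem all fibres over a Zariski
neighbourhood are isomorphic to $G*_HV$. Any two such neighbourhoods
meet.
\end{proof}

\section{Contracted divisors}\label{contr}

\subsection{}

A prime divisor of $X$ is \emph{contracted} if its image in $Y$ has
codimension at least two. There are finitely many of them, so they are
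$B$-stable.

\begin{lemma}\label{div}
Let $m$ be any law.
\begin{enumerate}
\item Every prime divisor of $Y$ is dominated by a prime divisor
of~$X$.
\item A $G^{\s}$-stable prime divisor $D\subset X$ dominates a prime
divisor $E\subset Y$, and no other prime divisor dominates~$E$. In
particular, every contracted divisor is moved by some simple root.
\item $X$ has a contracted divisor moved by $\alpha$ iff
$\bar X_{\alpha}$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Krull domain $A=R\cap k(Y)$ is defined by the restrictions of
the valuations of the prime divisors of~$X$. Any defining family
contains the essential valuations.

(2) The $G^{\s}$-module $k[X\setminus D]$ is larger than $R$, so it
contains a $U$-invariant outside~$A$. This function has a pole along
some $E\subset Y$, hence along every divisor dominating~$E$.

(3) No nonzero element of $A^{\alpha}$ vanishes on a prime divisor
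moved by~$\alpha$. Such a divisor therefore dominates $Z_{\alpha}$,
and it remains to apply (\ref{LST}) with $I(f)=J(\alpha)$.
\end{proof}

The next lemma concerns what are called hidden divisors in \cite{Lo1}.

\begin{lemma}\label{dich}
Let $G$ be semisimple, $m$ smooth, $A^{\alpha}=k$, and $\dim Y\ge2$.
Then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $X$ has a contracted divisor moved by $\alpha$;
\item[(b)] $G$ acts through a simple factor $SL_2$ with root $\alpha$,
and $X\simeq SL_2/\Gamma$, $Y\simeq k^2/\Gamma$ for a finite
group~$\Gamma$.
\end{enumerate}
In case \textup{(b)} all smooth laws on $A$ are proportional, with
tail monoid $\NN\alpha$.
\end{lemma}

\begin{proof}
For a $B$-stable prime divisor $D$ let $\mu_D$ be the weight of the
canonical section $s_D$ of $\Oo(D)$, and $d_D=\pair{\mu_D}{\alpha}$.
Thus $d_D>0$ iff $D$ is moved by~$\alpha$. The translates of $s_D$
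under $L_{\alpha}^{\s}=SL_2$ attach to each point of $X$ a binary form
of degree~$d_D$. If $D\ne E$ are both moved by $\alpha$, then
$P_{\alpha}(D\cap E)$ is not dense, so the two forms are generically
coprime. Their resultant is a nonzero $P_{\alpha}$-eigensection of
$\Oo(d_ED+d_DE)$ of weight
\begin{equation}\label{res}
d_E\mu_D+d_D\mu_E-d_Dd_E\alpha.
\end{equation}
Since $A^{\alpha}=k$, no nonzero effective $P_{\alpha}$-stable divisor
has class zero in $N=\Pic X\otimes\QQ$.

Suppose $N\ne0$. Choose a total order on the group $N$ in which all
these classes are positive. Every class in $\Pic X$ contains an
effective $B$-stable divisor, so $[D]<0$ for some $B$-stable
prime~$D$. It is moved by~$\alpha$. Every other $B$-stable prime $E$
has $[E]>0$: if $E$ is moved by $\alpha$, this follows from
$d_E[D]+d_D[E]\ge0$. Hence all non-constant homogeneous elements of
$A$ vanish on $D$, and (a) holds.

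Suppose $N=0$. Then all $B$-stable primes are moved by $\alpha$, and
there are at least two of them because $\dim Y\ge2$. The resultants
vanish nowhere, so the weights (\ref{res}) are zero. It follows that
$\alpha$ is dominant and all $\mu_D$ are multiples of~$\alpha$. So
$X=SL_2*_HV$ with $H\ne T$ up to conjugacy. If $H$ is infinite, then
$X$ is $SL_2/N(T)$, $k^2$, or a point, and $\dim Y\le1$. Thus (b)
holds.

Assume (b). Clearly no divisor is contracted, and $m_{\alpha}$, being
given by the Jacobian on $k^2$, is nonzero. Another smooth $X'$ is a
three-dimensional $SL_2$-variety without non-constant invariants. So
it is either $SL_2/\Gamma'$ or a non-trivial line bundle over
$SL_2/T$. In the second case $A$ is a polynomial algebra with a
generator of degree two. This is impossible, since $k^2/\Gamma$ is
smooth only for trivial~$\Gamma$. In the first case the identification
$k^2/\Gamma=k^2/\Gamma'$ lifts to an element of $GL_2$, as
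$k^2\setminus0$ is simply connected. Elements of $SL_2$ are induced by
right translations, and scalars act by twists. Hence $m'$ is a twist
of~$m$.
\end{proof}

By Lemmas \ref{div}(3) and \ref{dich}, \emph{for smooth laws the
existence of a contracted divisor moved by $\alpha$ depends only
on~$A$}.

\subsection{}

We now make two reductions.

\begin{lemma}\label{levi}
Let $m$ be smooth, $A_0=k$, and let $D$ be a contracted divisor moved
by~$\alpha$. Put $I=\Pi\setminus\{\alpha\}$. Then one can write
$X\simeq G*_HV$ with $H\subseteq L_I$ and
$X_I\simeq L_I*_H(\q_I^{*}\oplus V)$. In particular, the $L_I$-variety
$X_I$ is smooth and determines~$X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{div}(1) we have $k[X\setminus D]^U=A$. So
$H^0(X,\Oo(nD))^U=As^n$ for $n\ge0$, where $s$ is the canonical
section, say of weight~$\mu$. Since $\Oo(D)$ is globally generated, it
is generated by $\langle Gs\rangle\simeq V_{\mu}$. All components of
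$S^2V_{\mu}$ except $V_{2\mu}$ map to zero in $H^0(X,\Oo(2D))$,
because $A_{-\gamma}=0$ for $0\ne\gamma\in\NN\Pi$. By Kostant's
theorem these components are the equations of the closed orbit
$G/P^{-}\subseteq\mathbb P(V_{\mu}^{*})$. We obtain a morphism
$X\to G/P^{-}$, and $D$ is the preimage of the complement of the open
$B$-orbit. As $D$ is prime, $P^{-}$ is opposite to~$P_I$.

The fibre $F$ over the base point satisfies
$X\setminus D\simeq Q_I\times F$. Hence $k[F]^{U\cap L_I}=A$ and
$F\simeq X_I$. The reductive group $H$ may be conjugated into $P^{-}$
and then into~$L_I$. Now
$F=P^{-}*_HV\simeq L_I*_H(\q_I^{*}\oplus V)$.
\end{proof}

\begin{lemma}\label{cox}
It suffices to prove Theorem~\ref{main} for varieties without
contracted divisors such that $\Cl Y$ is finite.
\end{lemma}

\begin{proof}
We argue by induction on~$|\Pi|$. If one of $X,X'$ has a contracted
divisor moved by $\alpha$, then both have one. By Lemma~\ref{levi} and
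induction $X_I\simeq X'_I$, whence $X\simeq X'$.

Assume that no divisors are contracted. Then Weil divisors can be
pulled back along $\pi$, and $\Cl Y$ embeds into the finitely
generated group $\Pic X$. Choose a lattice $M$ of $T$-stable divisors
on $Y$ mapping isomorphically onto a subgroup of finite index in
$\Cl Y$, and put
\begin{equation*}
\widetilde X=\Spec\bigoplus_{E\in M}H^0(X,\Oo(\pi^{*}E)),\qquad
\widetilde A=\bigoplus_{E\in M}H^0(Y,\Oo(E)).
\end{equation*}
Then $\widetilde X\to X$ is a torsor under the torus $S$ with
character lattice~$M$. The group $G\times S$ acts on it: the line
bundles have unique $G^{\s}$-linearizations, and the central torus
preserves the divisors. By Lemma~\ref{div}(1),
$k[\widetilde X]^U=\widetilde A$. Outside a subset of codimension at
least two, $\Spec\widetilde A$ is the corresponding $S$-torsor over
the smooth locus of $Y$ \cite[Ch.~1]{ADHL}. So its class group is the
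finite group $\Cl Y/M$, and $\widetilde X$ has no contracted divisors.
The same applies to $\widetilde X'$, and
$\widetilde X\simeq\widetilde X'$ implies $X\simeq X'$.

It remains to see that $X$ and $X'$ induce the same grading
on~$\widetilde A$. This amounts to showing that the weight $\chi_E$ of
the canonical section of $\Oo(\pi^{*}E)$ depends only on~$A$. By
Lemma~\ref{dich} each $\bar Y_{\alpha}$ is a point, a line, or a
quotient of a plane by a finite group. Hence $nE=\dv g+E_0$ for some
$n>0$, where no component of $E_0$ dominates~$Z_{\alpha}$. The divisor
$\pi^{*}E_0$ is $L_{\alpha}^{\s}$-stable. Therefore
$n\pair{\chi_E}{\alpha}$ is the degree of $g$ with respect
to~$\alpha^{\vee}$.
\end{proof}

\section{Gluing}\label{glue}

\subsection{}\label{tame.sub}

If $G$ is semisimple and $A_0=k$, then $Y$ is a cone with vertex
$0=Z_{\Pi}$. Let $N_{\alpha}$ be the fibre of $Y\to Z_{\alpha}$
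over~$0$.

\begin{definition}
In this situation a smooth law is \emph{tame} if:
\begin{enumerate}
\item[(T1)] $X$ has neither contracted nor $G$-stable prime divisors;
\item[(T2)] $\codim N_{\alpha}\ge2$ whenever $\dim Z_{\alpha}\ge2$;
\item[(T3)] each $Z_I$ which is a divisor in $Y$ is the zero set of a
function.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tame}
Let $G$ be reductive, $m$ a smooth law without contracted divisors,
and $\Cl Y$ finite. Then $\bar X_J$ is tame for every closed~$J$.
\end{lemma}

\begin{proof}
Every prime divisor $E\subset Y$ is the zero set of some $h\in A$,
which gives (T3). If $E$ does not dominate $Z_{\alpha}$, then $h$
divides a nonzero element of $A^{\alpha}$. So $h\in A^{\alpha}$, and
$E$ maps onto a divisor of~$Z_{\alpha}$. This gives (T2). By
(\ref{LST}), $(X_J)_f$ has no contracted divisors for $I(f)=J$, and
neither has~$\bar X_J$. By Lemma~\ref{div}(2), an $L_J^{\s}$-stable
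prime divisor of $(X_J)_f$ is then the whole zero set of some
$h\in A$. This forces $h\in A^J$, so the divisor misses the generic
fibre.
\end{proof}

In the rest of this section $A$ is assumed to carry a tame law. We
record three consequences.

First, $Y$ and all $Z_I$ have rational singularities (\cite{Po},
\cite{Bo}), so they are Cohen--Macaulay.

Second, $\codim Z_{\alpha}\le2$ by Lemma~\ref{dich}. We call $\alpha$
\emph{big} if equality holds; then
$\bar X_{\alpha}\simeq SL_2/\Gamma$.

Third, a non-constant function in $k(Y)^T=k(X)^B$ is not $G$-invariant
by (T1). So it is not $P_{\beta}$-invariant for some $\beta\in\Pi$.
For any such $\beta$ it is non-constant on $\bar Y_{\beta}$, and
therefore $\beta$ is big.

\subsection{}\label{aut}

A \emph{local law} is a collection of laws $m^I$ with tails in
$\NN I$, one for each closed $I\ne\Pi$, such that $(m^J)^I=m^I$ for
$I\subseteq J$. Every law defines a local law. Given a local law and a
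non-constant homogeneous $f\in A$, put
\begin{equation*}
X(f)=P_I*_{L_I}(X_I)_f,\qquad I=I(f).
\end{equation*}
Isomorphisms of these charts are understood to be $B$-equivariant and
over~$Y$. By (\ref{LST}) for $L_I$, the restriction of $X(f)$ to
$Y_{fg}$ is isomorphic to $X(fg)$.

Let $\U(f)$ be the automorphism group of $X(f)$. An automorphism is
$P_I$-equivariant and fixes $A$, so it acts trivially on
$X(f)/Q_I=(X_I)_f$. Thus it has the form $x\mapsto u(x)x$, where
$u:X(f)\to Q_I$ is equivariant for conjugation. Composition
corresponds to the pointwise product in the reverse order. Taking
logarithms, we identify the set $\U(f)$ with the set of
$L_I$-equivariant morphisms $(X_I)_f\to\q_I$. The simple summands of
$\q_I$ are spanned by root vectors. A morphism into the summand of
lowest weight $\theta$ is determined by its $\theta$-coordinate, which
is an arbitrary element of $(A_f)_{-\theta}$.

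For a positive root $\theta$ put $C_{\theta}(f)=(A_f)_{-\theta}$ if
$\theta$ is such a lowest weight, and $C_{\theta}(f)=0$ otherwise. Let
$\U_h(f)$ consist of those $u$ which involve only roots of height at
least~$h$. This is a finite central filtration, and
\begin{equation}\label{gr}
\U_h(f)/\U_{h+1}(f)=\bigoplus_{\operatorname{ht}\theta=h}C_{\theta}(f),
\end{equation}
compatibly with restrictions and with isomorphisms of charts.

Call a pair $(\theta,\alpha)$, $\alpha\in\Pi$, \emph{special} if
$\theta-\alpha$ is a root and $\pair{\theta}{\alpha}\le0$. Note that
$(A_f)_{-\theta}=0$ if $\pair{\theta}{\alpha}>0$ for some
$\alpha\in I(f)$. Hence $C_{\theta}(f)=(A_f)_{-\theta}$, unless
$(\theta,\alpha)$ is special for some $\alpha\in I(f)$, in which case
$C_{\theta}(f)=0$. Inspection of root systems shows the following. In
a special pair both roots are short roots of a component of type $B$,
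$C$, $F_4$, or $G_2$, and $\alpha$ is determined by~$\theta$.
Moreover $\theta\perp\alpha$, except for the only special pair
$(\alpha_1+\alpha_2,\alpha_1)$ of~$G_2$.

Fix non-constant homogeneous generators $f_i$ of~$A$. The groups
$C_{\theta}(f_{i_0}\cdots f_{i_p})$ form a subcomplex $C_{\theta}$ of
the \v Cech complex of $Y\setminus0$. If $\theta$ is not part of a
special pair, then $H^p(C_{\theta})=H^p(Y\setminus0,\Oo)_{-\theta}$.
For a special pair there is an exact sequence
\begin{equation}\label{seq}
\cdots\to H^{p-1}(Y\setminus N_{\alpha},\Oo)_{-\theta}\to
H^p(C_{\theta})\to H^p(Y\setminus0,\Oo)_{-\theta}\to\cdots
\end{equation}

\begin{lemma}\label{van}
Let $\dim Y\ge3$. Then $H^0(C_{\theta})=0$. Also $H^1(C_{\theta})=0$,
unless $(\theta,\alpha)$ is special with $A^{\alpha}=k[y]$
one-dimensional, in which case $H^1(C_{\theta})=(A_y)_{-\theta}$. If
$\dim Y\ge4$, then $H^2(C_{\theta})=0$, except possibly for the root
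$\alpha_1+\alpha_2$ of a component~$G_2$.
\end{lemma}

\begin{proof}
We have $A_{-\theta}=0$ and $H^p(Y\setminus0,\Oo)=0$ for
$0<p<\dim Y-1$. The first two assertions follow from (\ref{seq}) and
(T2). For the third, let $(\theta,\alpha)$ be special with
$\theta\perp\alpha$. We must show that
\begin{equation*}
H^1(Y\setminus N_{\alpha},\Oo)_{-\theta}=
H^1(Z_{\alpha}\setminus0,\Oo)_{-\theta}
\end{equation*}
vanishes. This is clear if $\dim Z_{\alpha}\ge3$. If
$\dim Z_{\alpha}=2$, the space is dual to the space of regular
$2$-forms of weight $\theta$ on the smooth locus of~$Z_{\alpha}$.

Suppose there is such a form $\omega\ne0$. Then $\theta$ lies in the
relative interior of the weight cone of~$A^{\alpha}$. This is standard
if $Z_{\alpha}$ is toric, and follows from rationality of
singularities \cite{Wa} if the cone is a ray. A dominant short root in
types $B$, $C$, $F_4$ is a fundamental weight~$\omega_{\beta}$. So all
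weights of $A^{\alpha}$ are multiples of~$\omega_{\beta}$. Then
$k(Z_{\alpha})^T$ contains a non-constant function, which is invariant
under $P_{\Pi\setminus\{\beta\}}$. By~\ref{tame.sub}, $\beta$ is big
and a general fibre $k^2/\Gamma$ of $Y\to Z_{\beta}$
dominates~$Z_{\alpha}$. As $Z_{\alpha}$ has rational singularities,
$\omega$ pulls back to a nonzero regular $2$-form on $k^2$ of degree
$\pair{\theta}{\beta}=1$. There is no such form.
\end{proof}

\begin{lemma}\label{compare}
Let $\dim Y\ge3$, and let $m,m'$ be arbitrary laws with the same local
law. If all $H^1(C_{\theta})$ vanish, then $m=m'$. If
$H^1(C_{\theta})\ne0$ for just one $\theta$, then there is a canonical
class $[m,m']\in H^1(C_{\theta})$ which vanishes iff $m=m'$ and
satisfies $[m,m'']=[m,m']+[m',m'']$.
\end{lemma}

\begin{proof}
Choose isomorphisms $\psi_i:X_{f_i}\to X'_{f_i}$. If all
$\psi_i^{-1}\psi_j$ lie in $\U_h$, their images in (\ref{gr}) form a
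$1$-cocycle. If it is a coboundary, we can change the $\psi_i$ and
replace $h$ by $h+1$. The only possible obstruction is the class
$[m,m']$. It does not depend on the choices because all $H^0$ vanish,
and it is clearly additive.

If there is no obstruction, the $\psi_i$ glue to a birational map
over~$Y$. For each $\alpha$ some $f_i$ lies in $A^{\alpha}$, and the
map is $P_{\alpha}$-equivariant on that chart. So it is
$\g$-equivariant. It identifies $k[X]$ with $k[X']$, since both are
generated by $A$ as $\g$-modules.
\end{proof}

\subsection{}

We come to the gluing theorem. If $\dim Y\ge4$, then $J(\alpha)\ne\Pi$
for all $\alpha$, so a local law defines the
varieties~$\bar X_{\alpha}$.

\begin{proposition}\label{gluing}
Suppose that $A$ carries a tame law and $\dim Y\ge4$. Then every law
on $A$ is determined by its local law. Every local law whose varieties
$\bar X_{\alpha}$ have no contracted divisors comes from a law.
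\end{proposition}

\begin{proof}
Since $\dim Z_{\alpha}\ge2$ for all $\alpha$, uniqueness follows from
Lemmas \ref{van} and~\ref{compare}. For existence choose isomorphisms
$\phi_{ij}=\phi_{ji}^{-1}:X(f_j)\to X(f_i)$ over $Y_{f_if_j}$, and put
$\phi_{ijl}=\phi_{ij}\phi_{jl}\phi_{li}$.

\begin{claim}
The $\phi_{ij}$ can be chosen so that all $\phi_{ijl}$ are trivial.
\end{claim}

If all $\phi_{ijl}$ lie in $\U_h$, their images in (\ref{gr}) form a
$2$-cocycle. If it is a coboundary, we can change the $\phi_{ij}$ by
elements of $\U_h$ and replace $h$ by $h+1$. The groups $\U(f)$ are
direct products indexed by the simple factors of $G$, and each factor
can be treated separately. By Lemma~\ref{van} only a factor $G_2$
needs attention. Let $\alpha$ and $\beta$ be its short and long simple
roots. We have to get past the root $\theta=\alpha+\beta$.

Let $I\subseteq\{\alpha,\beta\}$ be contained in a proper closed set.
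Then the local law defines the variety~$X_I$. The spectrum of
$k[X(f)]^{Q_I}$ is isomorphic to $(X_I)_f$ by (\ref{LST}), and every
automorphism of the latter lifts to $X(f)$ by~(\ref{gr}). So we may
fix such identifications for all $f_i$ and choose the $\phi_{ij}$
compatible with them. Then the $\phi_{ijl}$ take values in~$Q_I$. If
$I=\{\alpha,\beta\}$ is allowed, we are done.

Otherwise $Z_{\alpha}\cap Z_{\beta}=0$. Then
$Z_{\beta}\subseteq N_{\alpha}$, and $\beta$ is big by (T2). Use
$I=\{\alpha\}$, and afterwards remove the $\beta$-coordinates of the
$\phi_{ijl}$ by corrections with values in~$Q_{\alpha}$.

Consider the charts with $\beta\notin I(f_i)$. Each of them is a
product of $Q=Q_{\Pi\setminus\{\beta\}}$ and a variety stable under
$P_{I(f_i)}\cap L_{\Pi\setminus\{\beta\}}$. Let $p$ be an additive
character of $Q$ of weight $-\beta$, let $q=e_{-\alpha}p$, and let
$p_i,q_i$ be their pullbacks to~$X(f_i)$. The differences
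\begin{equation*}
p_{ij}=\phi_{ij}^{*}p_i-p_j,\qquad q_{ij}=\phi_{ij}^{*}q_i-q_j
\end{equation*}
are $Q_{\alpha}$-invariant. So they are functions on
$(X_{\alpha})_{f_if_j}$, where $e_{-\alpha}$ acts as a derivation.
From $e_{\alpha}p_{ij}=0$ and $e_{\alpha}q_{ij}=3p_{ij}$ we get
\begin{equation*}
r_{ij}=q_{ij}-e_{-\alpha}p_{ij}\in(A_{f_if_j})_{-\theta}.
\end{equation*}
If $\alpha\in I(f_if_j)$, then $r_{ij}=0$, because $\phi_{ij}$ is
$P_{\alpha}$-equivariant. Thus $r_{ij}\in C_{\theta}(f_if_j)$, and a
correction in $\U_2$ makes all $r_{ij}$ zero. On three such charts the
$\theta$-coordinate of $\phi_{ijl}$ is now, up to a constant factor,
\begin{equation*}
q_{ij}+q_{jl}+q_{li}=e_{-\alpha}(p_{ij}+p_{jl}+p_{li})=0.
\end{equation*}

Hence our cocycle is supported on the simplices having a vertex $i$
with $\beta\in I(f_i)$. For such a vertex $\alpha\notin I(f_i)$, so on
these simplices $C_{\theta}$ agrees with the full \v Cech complex in
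weight~$-\theta$. The cochains supported on them therefore compute
$H^{\bullet}_{Z_{\beta}}(Y\setminus0,\Oo)_{-\theta}$. As $Y$ is
Cohen--Macaulay and $Z_{\beta}$ is irreducible of codimension two,
$H^2_{Z_{\beta}}(Y\setminus0,\Oo)$ embeds into the local cohomology of
$\bar Y_{\beta}$ at its vertex. Since $\bar Y_{\beta}$ is a finite
quotient of a plane, this lives in $\beta^{\vee}$-degrees at
most~$-2$. But $\pair{-\theta}{\beta}=-1$. The claim follows.

The charts now glue to a normal $B$-variety $X^{*}$, affine over
$Y\setminus0$, with $k[X^{*}]^U=A$. It has no contracted divisors, by
Lemma~\ref{div} applied to the varieties $(X_I)_f$.

\begin{claim}
The action of $B$ on the algebra $k[X^{*}]$ extends to~$G$.
\end{claim}

The charts with $f_i\in A^{\alpha}$ are glued
$P_{\alpha}$-equivariantly. Their union is the preimage of
$Y\setminus N_{\alpha}$, and its complement has codimension at least
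two by (T2). So each $P_{\alpha}$ acts rationally on $k[X^{*}]$. We
check the remaining Serre relations in the usual way. For simple roots
$\alpha\ne\beta$ the operator
$(\ad e_{-\alpha})^{1-\pair{\beta}{\alpha}}e_{-\beta}$ commutes with
$e_{\alpha}$ and has negative $\alpha^{\vee}$-degree. Restricted to a
finite-dimensional $P_{\alpha}$-submodule, it is a highest vector of
negative weight in a locally finite $\mathfrak{sl}_2$-module, hence
zero. Thus $\g$ acts by derivations, with all $e_{\pm\alpha}$ locally
nilpotent, and the action integrates to~$G$.

We have obtained a law on~$A$. For $I=I(f)$ the inclusion
$k[X^{*}]\subseteq k[X(f)]$ is $P_I$-equivariant. It identifies
$k[X^{*}]^{Q_I}$ with the $L_I$-submodule generated by $A$, which is
the given algebra $k[X_I]$.
\end{proof}

\section{Linear interpolation}\label{interp}

\subsection{}

Our laws will first be constructed on generic fibres, and we need a
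way to see that they have no poles. Let $G$ be reductive again, and
let $\widehat A$ be the localization of $A$ at all nonzero homogeneous
elements of~$A^{\Pi}$. Call a law on $\widehat A$ \emph{regular} if it
restricts to a law on~$A$.

Given a law on $\widehat A$, the fraction field of
$\widehat R=\bigoplus V_{\lambda}\otimes\widehat A_{\lambda}$ is the
function field of a $G$-variety. Let $v$ be the valuation of a
$T$-stable prime divisor of~$Y$. For a homomorphism $x:\Lambda\to\QQ$
put $(v+x)(a)=v(a)+x(\lambda)$, $a\in A_{\lambda}$. Knop's theorem
(\cite{Kn1}, see also \cite[\S\S20--22]{Ti2}) states that \emph{the
set of $x$ for which $v+x$ is the restriction of a $G$-invariant
valuation is a translate of the cone of central valuations}. The
latter is the polyhedral cone of all $x$ which are non-positive on the
tails.

\begin{lemma}\label{reg}
A law $m$ on $\widehat A$ is regular if $m^{\sigma}$ is regular for
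every edge $\sigma$ of its tail cone.
\end{lemma}

\begin{proof}
The algebra $A$ is cut out in $\widehat A$ by the inequalities
$v\ge0$, where $v$ runs over the valuations of the $T$-stable prime
divisors $E\subset Y$ not dominating~$Z_{\Pi}$. It suffices to extend
each $v$ to a $G$-invariant valuation. Indeed, the non-negative part
of $\widehat R$ for all these extensions is then a $G$-stable
subalgebra with $U$-invariants~$A$.

By Knop's theorem $v+x$ extends iff $x(\gamma_i)\le a_i$ for all $i$,
where the $\gamma_i$ span the edges and the $a_i$ are constants. We
must show that $a_i\ge0$. Let $\sigma$ be the edge of $\gamma_i$, and
choose $\rho:\Lambda\to\mathbb Z$ vanishing on $\gamma_i$ and positive
on the other~$\gamma_j$. It is enough to extend $v-N\rho$ for
some~$N$.

Consider the law $\sum s^{\rho(\gamma)}m_{\gamma}$ on $\widehat A[s]$,
with algebra~$\mathcal R$. Its member at $s=0$ is~$m^{\sigma}$. Apply
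(\ref{LST}) with the smallest closed set $I=I(f)$. We get
\begin{equation*}
\mathcal R_f\simeq k[Q_I]\otimes\widehat A_f[s]\simeq\mathcal R_0[s],
\qquad\mathcal R_0=\mathcal R_f/(s).
\end{equation*}
Each $\xi\in\g$ acts as a finite sum $\sum s^j\xi_j$, where the
$\xi_j$ are derivations of $\mathcal R_0$ and $\xi_0$ is the action
for~$m^{\sigma}$.

Since $m^{\sigma}$ is regular, its variety has a prime divisor
dominating~$E$. This divisor lies in the zero set of a homogeneous
element of $A^{\Pi}$, so it is $G$-stable. Let $w$ be its valuation,
scaled so as to extend~$v$. Then $w(\xi_0r)\ge w(r)$ for all
$r\in\mathcal R_0$. A derivation has a pole of finite order along a
divisor, so $w(\xi_jr)\ge w(r)-N$ for a suitable~$N\ge0$. Extend $w$
by $w(\sum r_js^j)=\min(w(r_j)+jN)$. Then $\g$ does not decrease $w$,
so $w$ is $G$-invariant on~$\mathcal R$. Finally, multiplying the
isotypic component of type $\lambda$ by $s^{-\rho(\lambda)}$ embeds
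$(\widehat R,m)$ into $\mathcal R[s^{-1}]$. The pullback of $w$ extends
$v-N\rho$.
\end{proof}

\subsection{}\label{elem}

Fix two smooth laws $m,m'$ on~$A$. Call a closed set $J$
\emph{elementary} if they induce proportional laws on~$\bar A_J$. Then
$m'^J=c\cdot m^J$, where $c$ takes values in $k(Z_J)^T$. Define a
homomorphism $c_t$ by
\begin{equation*}
c_t(\gamma)=1-t+tc(\gamma)
\end{equation*}
for $\gamma$ in the basis of the tail monoid, and put
$m^J(t)=c_t\cdot m^J$.

This is a law on $A[t]$. Indeed, by Lemma~\ref{reg} for $L_J$ it
suffices to look at the multiples of one basis element. There we use
the following consequence of normality, for $a\in A$, $c\in k(Y)$:
\begin{equation}\label{norm}
c^na\in A\quad\Longrightarrow\quad(1-t+tc)^na\in A[t].
\end{equation}
Closed subsets $I\subseteq J$ are again elementary, and
$m^J(t)^I=m^I(t)$.

Two tame laws with $\dim Y\le2$ are proportional. In the spherical
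case this is Theorem~\ref{sph}. Otherwise there is a big root
by~\ref{tame.sub}, and Lemma~\ref{dich} applies. In view of
Proposition~\ref{gluing}, only dimension three is left.

\subsection{}

The next proposition treats this case.

\begin{proposition}\label{three}
Let $m,m'$ be non-proportional tame laws with $\dim Y=3$. Then all
closed sets $I\ne\Pi$ are elementary, and over $K=\overline{k(t)}$ the
local law $(m^I(t))$ comes from a law $m(t)$. Moreover, one of the
following holds.
\begin{enumerate}
\item[(i)] All $H^1(C_{\theta})$ vanish.
\item[(ii)] There is a canonical choice of $m(t)$, defined over $k(t)$
and taking the values $m,m'$ at $t=0,1$, with the following property.
If $\sigma$ is an edge of its tail cone such that $m(t)^{\sigma}$ is
non-trivial but has trivial local law, then $\sigma$ is spanned by a
root $\theta$, and for some $c\in k(Y)$ and all $n$
\begin{equation}\label{ray}
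m'_{n\theta}=c^nm_{n\theta},\qquad
m(t)_{n\theta}=(1-t+tc)^nm_{n\theta}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We discard the simple factors of $G$ which act trivially. By
Theorem~\ref{sph}, $X$ is not spherical. So there is a big root
$\beta$, and $A^{\beta}=k[y]$ with $y$ of some weight~$\mu$. As
$\beta$ is a tail and $\Lambda$ has rank at most two,
$\Lambda\otimes\QQ$ is spanned by $\beta$ and~$\mu$.

Let $\alpha\ne\beta$ be a simple root. If $\alpha\perp\mu$, then
$\alpha\in J(\beta)$, and $\alpha\perp\Lambda$ by
Lemma~\ref{dich}(b). Otherwise $\alpha$ is orthogonal to the second
edge of the weight cone, because $A^{\alpha}\ne k$. Hence the weight
cone is spanned by $\mu$ and~$\omega_{\beta}$. The proper closed sets
are $I_1=J(\beta)$, $I_2=\Pi\setminus\{\beta\}$, and $I_1\cap I_2$.
Here $I_2=J(\alpha)$ for any $\alpha\not\perp\mu$. These sets are
elementary by Lemma~\ref{dich} and Theorem~\ref{sph}. The tail monoid
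of $m^{I_1}$ is $\NN\beta$, and $c(\beta)\in k(y)^T=k$. The tail
monoid of $m^{I_2}$ is zero or has one generator~$\gamma$.

\begin{claim}\label{exc}
Suppose that \textup{(i)} fails. Then, for a suitable choice of
$\beta$, we have $G=Sp_{2n}$ \textup($n\ge2$\textup) or $G=G_2$, with
$\beta=\alpha_1$, $\mu=\omega_2$, and $m^{I_2}$ is trivial for every
law. Just one $H^1(C_{\theta})$ is nonzero. For $Sp_{2n}$ it is
$ky^{-1}$, with $\theta=\omega_2$. For $G_2$ it is $Wy^{-1}$, with
$\theta=\alpha_1+\alpha_2$; here $W=A_{\omega_1}$ is two-dimensional
and $A=S(W)[y]$.
\end{claim}

By Lemma~\ref{van} we may take $\beta$ from a special pair
$(\theta,\beta)$ with $(A_y)_{-\theta}\ne0$. Then $\beta$ is not an
isolated node, so $\mu$ is a multiple of $2\omega_{\beta}-\beta$ and
$G$ is simple. Write $X=G*_HV$. The identity component $H^{\circ}$ has
no non-constant invariants on $V$, and $\dim V\ne1$ by (T1).

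If $G=G_2$, then $\dim X=9$ and $\dim H=5+\dim V$. Since a
nine-dimensional $G_2$-module has a trivial summand, the only
possibility is $H^{\circ}=SL_3$ with $V=k^3$ or its dual. Then
$H=H^{\circ}$, as $V$ is not self-dual. The branching rules
$7=1+3+\bar3$ and $14=8+3+\bar3$ give $\dim A_{\omega_1}=2$ and
$\mu=\omega_2$. The fibre $\{y=1\}\simeq k^2/\Gamma$ carries functions
of degree one, so $\Gamma$ is trivial. Hence $A_y=S(W)[y^{\pm1}]$, and
$A=S(W)[y]$ because the weights of $A$ are dominant.

If $G\ne G_2$, then $\theta\perp\beta$, so $\theta\in\NN\mu$. Being a
dominant short root, $\theta=\mu$ is a fundamental weight. Thus
$\beta$ is a short end node whose neighbour carries this weight. This
forces $G=Sp_{2n}$, $\beta=\alpha_1$. We check that $\alpha_2$ is not
big. For $n\ge3$ this is clear, since $I_2$ is connected of rank at
least two. For $n=2$ we have $\dim H=3+\dim V$. All three-dimensional
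modules of $SL_2\times SL_2$ and all seven-dimensional modules of
$Sp_4$ have non-constant invariants. So $V=0$ and $H^{\circ}$ is of
type~$A_1$. It fixes a vector in $V_{\omega_2}$, and fixes no plane
pointwise because $\dim Z_{\beta}=1$. Hence $H^{\circ}=Sp_2$. This
group fixes a plane in $V_{\omega_1}$, so $\dim Z_{I_2}=2$.

In both cases $\bar A_{I_2}$ is a polynomial algebra in one variable,
whose weight is that of the tautological module of $SL_2$ or
$Sp_{2n-2}$. The symmetric powers of this module are simple, so there
is only the trivial law. The claim is proved.

\begin{claim}
If \textup{(i)} fails, then \textup{(ii)} holds.
\end{claim}

Every law $m$ has the same local law as $m^{I_1}$. Put
$\eta(m)=[m^{I_1},m]$. By Lemma~\ref{compare}, $m$ is determined by
$m^{I_1}$ and $\eta(m)$.

For our laws, $\eta=\eta(m)$ and $\eta'=\eta(m')$ are nonzero. Suppose
for instance that $\eta'=0$. Then $m'$ is a twist of $m^{I_1}$, so
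$m^{I_1}$ is smooth. It is a limit of twists of $m$, so
Lemma~\ref{rigid} shows that $m$ has the same tails as~$m^{I_1}$. Then
$m=m^{I_1}$ is proportional to $m'$, a contradiction.

Let $\mathcal H=T$ for $Sp_{2n}$ and $\mathcal H=T\times SL(W)$
for~$G_2$. The group $SL(W)$ preserves $m^{I_1}$, since it acts by
right translations on $\bar X_{\beta}\simeq SL_2$. As $\beta,\theta$
are independent, $\mathcal H$ acts transitively on the pairs
consisting of a nonzero twist of $m^{I_1}$ and a nonzero element of
$H^1(C_{\theta})$. So each such pair belongs to a unique law, which
lies in $\mathcal Hm$ and depends regularly on the pair. Let $m(t)$ be
the law of the pair $(m^{I_1}(t),(1-t)\eta+t\eta')$.

Let $\sigma$ be as in (ii). The class $\eta(m^{\sigma})$ is nonzero and
is fixed by the subtorus annihilating~$\sigma$. Hence
$\theta\in\sigma$. We prove (\ref{ray}) with $c=\eta'/\eta$. For
$Sp_{2n}$ this is clear, since the three laws are twists of one
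another. Let $G=G_2$. No simple root is a tail of~$m^{\sigma}$. For
$a,b\in A$ of equal weight this gives
$b\,e_{-\alpha}a=a\,e_{-\alpha}b$ in $(R,m^{\sigma})$, so $a/b$ is
$G$-invariant. Consequently
\begin{equation*}
m_{n\theta}(u\otimes a,\,u'\otimes b)=ab\cdot C(u,u'),
\end{equation*}
where the coefficients of $C(u,u')$ are rational functions on $Y$ of
weight $-n\theta$, independent of $a,b$. They are fixed by the
stabilizer of $\eta$ in $SL(W)$, so they are constant multiples
of~$\eta^n$. The constants are the same for all laws in
$\mathcal Hm$, and (\ref{ray}) follows.

\begin{claim}
The law $m(t)$ exists in case \textup{(i)}.
\end{claim}

If $m^{I_2}$ is trivial or $c(\gamma)$ is constant, a twist of $m$ by
an element of $T(K)$ will do. So assume that $c(\gamma)$ is not
constant. Then $Z=Z_{I_2}$ is a divisor, on which $y$ vanishes. By
(T3) it is the zero set of a factor of a power of $y$, whence
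$Z=\{y=0\}$. In particular $Y\to Z\times Z_{\beta}$ is finite.

We first reduce to a polynomial algebra. Let $\rho$ be the primitive
one-parameter subgroup of the image of $T$ in $\operatorname{Aut}Y$
which contracts $Y$ onto~$Z$. Using
$k^2\to k^2/\Gamma\simeq\{y=1\}$, $p\mapsto\bar p$, define
\begin{equation*}
\widetilde Y=k^2\times\Aa^1\longrightarrow Y,\qquad
(p,z)\longmapsto\rho(z)\bar p.
\end{equation*}
This map is finite. It is \'etale in codimension one, because $\rho$
has weight one on the line $\bar Y_{I_2}$. It is Galois, because
$\widetilde Y$ is simply connected in codimension one. Since no
divisors are contracted, purity shows that the normalized pullbacks of
$X,X'$ are \'etale over them. The action of $G$ lifts, and we get two
Galois-invariant tame laws on $k[\widetilde Y]$. The fibre
$\bar X_{I_2}$ is unchanged, so the new laws have the same generators
$\beta,\gamma$, and their local interpolation restricts to the old
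one. By Claim~\ref{exc} they satisfy~(i). A law extending that
interpolation is therefore Galois-invariant and restricts to~$A$.

So let $A=k[v,w,z]$, with $v,w$ of weight $\omega_{\beta}$ and $z$ of
weight~$\zeta$. This resembles Example~\ref{stiefel}. The law
$m^{I_2}$ is a family of laws on $k[z]$ for $L_{I_2}^{\s}$, with
base~$k^2$. Let $m^{\circ}$ be a general member. By Theorem~\ref{sph},
\begin{equation*}
m_{j\gamma}=q^jm^{\circ}_{j\gamma},\qquad
m'_{j\gamma}=q'^jm^{\circ}_{j\gamma}
\end{equation*}
for binary forms $q,q'$ of some degree $d>0$. We have
$\gamma=n\zeta-d\omega_{\beta}$ and $\beta=2\omega_{\beta}-b\zeta$
with integers $n,b$. Here $b\ge1$, since $\beta\not\perp\gamma$ is not
an isolated node. The Cartan algebra $\bigoplus V_{j\zeta}$ is
quadratic by Kostant's theorem, so the non-trivial law $m^{\circ}$
differs from the trivial one already on $V_{\zeta}\otimes V_{\zeta}$.
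(These are modules for $L_{I_2}^{\s}$.) Hence $n\le2$. Now
$2\gamma+d\beta=(2n-bd)\zeta$ gives $d\le3$.

The form $q$ has no multiple factors. Otherwise the family would be
trivial to first order at some point $p\ne0$. The tangent space of
$X_{I_2}$ at the fixed point over $p$ would then have dimension
$\dim V_{\zeta}+2$. But $X_{I_2}$ is smooth there by (\ref{LST}). So
the general fibre would be all of $V_{\zeta}^{*}$, and $m^{\circ}$
would be trivial.

Binary forms of a given degree $d\le3$ without multiple factors make
up a single $GL_2$-orbit. Hence some $g\in GL_2(K)$ takes $q$ to
$(1-t)q+tq'$. It transforms $m^{I_2}$ into $m^{I_2}(t)$ and twists
$m^{I_1}$ by a constant. A twist of $gm$ by an element of $T(K)$ which
is trivial on $\gamma$ is the required law.
\end{proof}

\section{Proof of the main theorem}\label{end}

\subsection{}

We can now construct the family. Invariant functions are allowed here.

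\begin{theorem}\label{family}
Let $m,m'$ be smooth laws on $A$ without contracted divisors, and let
$\Cl Y$ be finite. Then there is a law $m(t)$ on $A[t]$ with $m(0)=m$
and $m(1)=m'$.
\end{theorem}

\begin{proof}
By induction on the closed set $J$ we construct laws $m^J(t)$ on
$A[t]$ for the group $L_J$ which join $m^J$ to $m'^J$ and satisfy
$m^J(t)^I=m^I(t)$ for closed $I\subseteq J$. The case $J=\Pi$ is the
theorem. For elementary $J$ we use~\ref{elem}.

Let $J$ be non-elementary. Both laws are tame on $\bar A_J$ by
Lemma~\ref{tame}, so $\dim\bar Y_J\ge3$. Let $K$ be the algebraic
closure of $k(Z_J)(t)$. The laws already constructed give a local law
for $L_J^{\s}$ on $A_K=A\otimes_{A^J}K$. It comes from a law $m^J(t)$
on~$A_K$. In dimension three this is Proposition~\ref{three}. In
higher dimension Proposition~\ref{gluing} applies: the sets
$J(\alpha)$ are elementary, so the varieties $\bar X_{\alpha}$ of the
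local law are obtained from those of $m$ by extension of scalars and a
nonzero twist. Except in case (ii) of Proposition~\ref{three}, every
law on $A_K$ is determined by its local law. In case (ii) we make the
canonical choice.

Next we descend. Let $z$ lie in the connected centre of $L_J$, and let
$\psi$ be an automorphism of $K$ which fixes $t$ and acts as $z$ on
$k(Z_J)$. The automorphism $z\otimes\psi$ of $A_K$ preserves $m^J$,
$m'^J$ and the local law, hence also $m^J(t)$. Taking $z=1$, we see
that $m^J(t)$ is defined over $k(Z_J)(t)$. Taking all $z$, we see that
it is $L_J$-equivariant. So it is a law on the localization of $A[t]$
at the nonzero homogeneous elements of $A^J[t]$.

It is regular by Lemma~\ref{reg}. Indeed, let $\sigma$ be an edge of
its tail cone. If $\sigma$ lies in the span of a closed set
$I\subsetneq J$, then $m^J(t)^{\sigma}$ is a part of the regular law
$m^I(t)$. Otherwise $m^J(t)^{\sigma}$ has trivial local law. Then it
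is trivial, or we are in case (ii) and it is regular by (\ref{ray})
and~(\ref{norm}).

Finally, $m^J(0)$ and $m^J$ induce the same local law on $\bar A_J$,
so they coincide. In case (ii) this holds by construction. Similarly
$m^J(1)=m'^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two varieties are given by smooth laws on one algebra $A$ with
$A_0=k$. By Lemma~\ref{cox} we may assume the hypotheses of
Theorem~\ref{family}. Then $X$ and $X'$ are smooth members of one
family, and they are isomorphic by Lemma~\ref{rigid}.
\end{proof}

\begin{remark}
Theorem~\ref{sph} was needed only for $\dim Y\le3$. So the proof also
reduces the Knop conjecture to spherical varieties of rank at most
three.
\end{remark}

\subsection{}

Two questions remain open. The first is to classify the smooth laws
when $A_0\ne k$. In Example~\ref{sl2} they correspond to nonzero
polynomials in $q$ without multiple roots. The second is symplectic.
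The Knop conjecture is the local form of Delzant's conjecture
\cite{Kn3}, and one may ask for a counterpart of Theorem~\ref{main}
for compact Hamiltonian manifolds which are not multiplicity free.

\begin{thebibliography}{ADHL}

\bibitem[AB]{AB}
V.~Alexeev, M.~Brion, \emph{Moduli of affine schemes with reductive
group action}, J.~Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[AYY]{AYY}
J.~An, J.-K.~Yu, J.~Yu, \emph{On the dimension datum of a subgroup and
its application to isospectral manifolds}, J.~Differential Geom.
\textbf{94} (2013), 59--85.

\bibitem[ADHL]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings},
Cambridge Univ. Press, 2015.

\bibitem[AC]{AC}
R.~Avdeev, S.~Cupit-Foutou, \emph{New and old results on spherical
varieties via moduli theory}, Adv. Math. \textbf{328} (2018),
1299--1352.

\bibitem[Bo]{Bo}
J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les
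groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BLV]{BLV}
M.~Brion, D.~Luna, Th.~Vust, \emph{Espaces homog\`enes sph\'eriques},
Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Kn1]{Kn1}
F.~Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven
Gruppe invariant sind}, Math. Ann. \textbf{295} (1993), 333--363.

\bibitem[Kn2]{Kn2}
F.~Knop, \emph{The asymptotic behavior of invariant collective
motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kn3]{Kn3}
F.~Knop, \emph{Automorphisms of multiplicity free Hamiltonian
manifolds}, J.~Amer. Math. Soc. \textbf{24} (2011), 567--601.

\bibitem[LP]{LP}
M.~Larsen, R.~Pink, \emph{Determining representations from invariant
dimensions}, Invent. Math. \textbf{102} (1990), 377--398.

\bibitem[Lo1]{Lo1}
I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier
\textbf{59} (2009), 1105--1134.

\bibitem[Lo2]{Lo2}
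I.~Losev, \emph{Uniqueness properties for spherical varieties},
arXiv:0904.2937.

\bibitem[Lu]{Lu}
D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33}
(1973), 81--105.

\bibitem[Po]{Po}
V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic
groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[Ti1]{Ti1}
D.~A.~Timashev, \emph{Equivariant symplectic geometry of cotangent
bundles,~II}, Moscow Math.~J. \textbf{6} (2006), 389--404.

\bibitem[Ti2]{Ti2}
D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia Math. Sci., vol.~138, Springer, 2011.

\bibitem[Vi]{Vi}
E.~B.~Vinberg, \emph{Equivariant symplectic geometry of cotangent
bundles}, Moscow Math.~J. \textbf{1} (2001), 287--299.

\bibitem[Wa]{Wa}
K.~Watanabe, \emph{Rational singularities with $k^{*}$-action},
Commutative algebra (Trento, 1981), Dekker, 1983, 339--351.

\bibitem[Zh]{Zh}
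V.~S.~Zhgoon, \emph{On the local structure theorem and equivariant
geometry of cotangent bundles}, J.~Lie Theory \textbf{23} (2013),
607--638.

\end{thebibliography}

\end{document}
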